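# Polynomial Lower Bounds for Constant-Gap Edit Distance on Indexed Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether preprocessing makes it cheap to approximate edit distance within a constant factor. We prove two unconditional lower bounds for classes of data structures that contain the usual hashing methods.

- Suppose that $Y$ is stored in a hash-style index of any polynomial size and that $X$ is sampled non-adaptively. For $n^\delta\le k\le n^{1-\delta}$, the $(k,gk)$-gap edit distance problem has query cost at least $(k/n^\delta)^{1/3}$, for every gap up to $g=\Omega(\log\log\log n)$.
- For near neighbor search among $N$ strings of length $m$, every decision tree of size $\mathrm{poly}(N)$ has query cost at least $N^{1-\delta}$, for every approximation factor up to $\Omega(\log\log\log m)$.

In particular, both bounds hold for every constant factor, with exponents that do not depend on the factor. This is unlike Hamming distance, where locality-sensitive hashing drives the exponent to zero as the factor grows.

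## 1 Introduction

The *edit distance* $\mathrm{ED}(X,Y)$ is the least number of insertions, deletions and substitutions that turn $X$ into $Y$. Under the Strong Exponential Time Hypothesis (SETH), computing it exactly takes essentially quadratic time [5]. Approximation is much cheaper. Time $n^{1+\varepsilon}$ suffices for a polylogarithmic factor [3] and for a constant factor [4], and a recent preprint obtains factor $1+\varepsilon$ in time $n^{1+o(1)}$ [19].

Below linear time one studies the *$(k,K)$-gap problem*: given two strings of length $n$, distinguish $\mathrm{ED}(X,Y)\le k$ from $\mathrm{ED}(X,Y)\ge K$ [6, 9, 11]. For a subpolynomial gap $K/k$, it can be solved in time $(n/k+k^2)\,n^{o(1)}$ [8]. Reading $\Omega(n/K)$ characters is necessary already for Hamming distance.

Goldenberg, Rubinstein and Saha [12] proposed to preprocess the strings, with similarity search in databases as a main application. Bringmann, Cassis, Fischer and Nakos [10] store fingerprints of $Y$ in hash tables and obtain query time $(n/k+k)\,n^{o(1)}$, again for a subpolynomial gap. They ask whether the gap can be made constant and whether the additive term $k$ can be removed. We study the two wishes together:

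> *Can an index of $Y$ support a constant gap at a query cost close to $n/k$?*

The lower bounds we know of do not exclude this (Table 1). Beyond the Hamming bound, they are either subpolynomial or apply only to factors close to 1.

**Table 1.** Lower bounds for approximate edit distance with preprocessing.

| Source | Problem and model | Factor | Lower bound |
|---|---|---|---|
| Folklore | gap problem, reads of $X$ | any | $\Omega(n/K)$ |
| Andoni, Krauthgamer, Onak [3] | gap problem with $K=\Theta(n)$, reads of $X$ | polylogarithmic | $n^{\Omega(1/\log\log n)}$ |
| *Theorem 2* | gap problem, index algorithms | $\Omega(\log\log\log n)$ | $(k/n^\delta)^{1/3}$ |
| Rubinstein [24] | near neighbor, under SETH | $1+\varepsilon(\delta)$ | $N^{1-\delta}$ |
| *Theorem 3* | near neighbor, decision trees | $\Omega(\log\log\log m)$ | $N^{1-\delta}$ |

**Our Results.** We answer the question negatively for the following class of algorithms.

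**Definition 1 (Index Algorithm).** A *pattern* is a set of positions with a prescribed letter at each. The string $Y$ *matches* the pattern if it has these letters. A *cell* is an ordered list of patterns, of any length. Its *content* is the first pattern that $Y$ matches, or $\bot$ if there is none.

An *$(S,T_X,T_Y)$-index algorithm* uses its random coins to fix $S$ cells and $T_X$ positions of $X$. It reads $X$ at these positions and then probes cells adaptively. A probe returns the content of the cell and costs one plus the size of the returned pattern. The total cost is at most $T_Y$ in every execution. All other computation is free.

The definition covers several standard operations.

- Reading a character of $Y$ is a probe of constant cost.
- A hash table that maps fingerprints of sampled characters to positions of $Y$ has one cell per fingerprint. The cell lists every position together with every choice of letters that produces this fingerprint.
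- The first $j$ entries of a bucket form a cell that lists $j$-tuples of patterns in lexicographic order.
- A hash function may depend on pivots taken from $Y$, whose characters then become part of the patterns.

The Matching queries of [10] and the sampling of $X$ in [3] have this form. Cells that aggregate many characters do not. Examples are counters, linear sketches and the shifted-distance tables of [10].

**Theorem 2 (Gap Edit Distance).** *For all $a\ge1$ and $0<\delta<1/2$ there is $c>0$ such that the following holds for all sufficiently large $n$ and all $n^\delta\le k\le n^{1-\delta}$. Suppose that an $(n^a,T_X,T_Y)$-index algorithm solves the $(k,\ ck\log\log\log n)$-gap problem over an alphabet of size $n$ with probability at least $2/3$. Then*
$$T_X\cdot T_Y^2\ \ge\ k/n^{\delta}.$$

Thus for $k\ge n^{3/4+\Omega(1)}$, no constant gap allows an index algorithm to come within a factor $n^{o(1)}$ of $n/k$.

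Our second result concerns a database of strings. In the *$g$-approximate near neighbor problem*, Alice holds a query string, Bob holds $N$ strings, and a radius $k$ is fixed. They must accept if one of Bob's strings is within distance $k$ of the query, and reject if all are at distance at least $gk$.

**Theorem 3 (Near Neighbor Search).** *For all $a\ge1$ and $0<\delta<1/2$ there is $c>0$ such that the following holds for all sufficiently large $N$ and all $m\ge\log^2N$. For a suitable radius, consider the $(c\log\log\log m)$-approximate near neighbor problem on length-$m$ strings over an alphabet of size $m$. In every public-coin protocol that solves it with probability at least $2/3$, Alice sends more than $a\log N$ bits or Bob sends more than $N^{1-\delta}$ bits.*

Following Andoni, Croitoru and Pătraşcu [1], this gives a bound for decision trees. Suppose that Bob builds from his data a binary tree of size $\mathrm{poly}(N)$ and depth $d$, whose nodes test predicates with $w$-bit descriptions. He sends the predicates on the path to a centroid, Alice says whether her query gets there, and they recurse. Alice sends $O(\log N)$ bits and Bob sends $O(dw\log N)$. Hence $dw\ge N^{1-2\delta}$. The tree may depend arbitrarily on the data, so data-dependent hashing trees are included.

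To our knowledge, this is the first evidence against every constant factor for near neighbor search under edit distance with polynomial space and truly sublinear query time. Some limit on the factor is necessary. For factor $2^{O(\sqrt{\log m\log\log m})}$, a protocol with $O(\log N)$ bits follows from [18, 21].

These theorems fall short of settling the constant-gap question for unrestricted algorithms, in either direction. They show that a near-optimal algorithm would have to leave the models above.

**Our Techniques.** We construct random pairs of strings that are close in edit distance but very weakly correlated. The starting point is a distribution on $\ell_\infty$ with doubly exponential tails. Such tails appear in Indyk's algorithm for $\ell_\infty$ [13] and in the matching lower bounds [1, 16]. We prove a hypercontractive inequality for our version, so that arbitrarily many independent copies remain hard. Deriving near neighbor lower bounds from such expansion properties is an established method [22].

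The main step is to transfer this distribution to strings. We use periodic strings in which choosing an alignment amounts to choosing how to split a group element into two summands. Shifts are a known source of hardness for edit distance [2, 17], and nested shifts appear in [3, 20]. Here they evaluate a word metric. Theorem 2 also uses the hidden shift of [6] and a resampling argument for adaptive probes.

**Further Related Work.** Indyk [14] obtains a constant factor for near neighbor search under edit distance with space $N^{O(m^{\varepsilon})}$. The optimal distortion of edit distance into $\ell_1$ is $2^{\Theta(\sqrt{\log m\log\log m})}$ [20, 21], but this does not restrict data-dependent methods. Embeddings of Hamming distance into edit distance [7, 24] cannot give our results, because Hamming distance is easy for large constant factors [15].

**Future Directions.**

1. *Unrestricted algorithms?* Is a constant gap possible in truly sublinear time for all $k\ge n^{\Omega(1)}$? Methods based on fast matrix multiplication are not covered by our models.
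2. *Stronger bounds?* Does Theorem 2 hold when $X$ is read adaptively? Can $T_Y^2$ be replaced by $T_Y$, and can the triple logarithm be improved?

## 2 Preliminaries

We write $[t]=\{0,\dots,t-1\}$, and logarithms are binary. For strings of equal length, let $\Delta(X,Y)=|X|-\mathrm{LCS}(X,Y)$, where $\mathrm{LCS}$ is the length of a longest common subsequence. Then
$$\Delta(X,Y)\le \mathrm{ED}(X,Y)\le2\Delta(X,Y).$$
The function $\Delta$ is subadditive under concatenation. It does not change when we pad both strings with the same number of copies of a new letter.

A set $M\subseteq[t]\times[t]$ is a *monotone matching* if its pairs can be ordered so that both coordinates strictly increase. Such a set is determined by its two projections, so there are at most $4^t$ of them.

For a function $f$ on a probability space, $\|f\|_q=(\mathbb E|f|^q)^{1/q}$. We write $\mu^j$ for the $j$-fold product of a distribution $\mu$.

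## 3 Overview

### 3.1 Why Is a Hidden Shift Not Enough?

Let $Y$ be random. We want to make it hard to tell whether $X$ is independent of $Y$ or a noisy copy of $Y$ with an unknown shift.

Random substitutions at rate about $1/g$ do not achieve this. The index hashes $O(\log n)$ sampled characters for each shift. A sample avoids the noise with probability $n^{-O(1/g)}$ and then reveals the shift. We need noise that moves a string only slightly, yet defeats every hash function.

**First Ingredient: Noise That Destroys Information.** Such noise exists in $\ell_\infty$. Each coordinate has a level between $0$ and $H$, and each high level is far less likely than the one below. The noise changes every level by one. A rare coordinate almost always moves down, where it disappears among many others. On the other hand, two independent points usually have a coordinate that is at the top in one and near the bottom in the other.

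**Lemma 4 (Noise).** *Let $q\ge8$ and $H\ge4$ be even. There are $D$ with $H\le D\le2^{q^H}$ and a distribution $\nu$ on pairs $(u,v)$ of points in $\{0,\dots,H\}^D$, with marginals $\mu_0$ and $\mu_1$, such that:*

1. *Under $\nu$, always $v-u\in\{-1,1\}^D$.*
2. *Independent $u\sim\mu_0$ and $v\sim\mu_1$ satisfy $\|u-v\|_\infty\ge H-1$ with probability at least $1-2^{-8}$.*
3. *Let $(\mathbf u,\mathbf v)\sim\nu^j$ for any $j$. For every set $B$, the function $h(\mathbf u)=\Pr(\mathbf v\in B\mid\mathbf u)$ satisfies $\|h\|_q\le\mu_1^j(B)^{1-1/q}$. The same holds with the two sides exchanged.*

For large $q$, item 3 says that knowing $\mathbf u$ almost never makes a fixed event about $\mathbf v$ much more likely. The parameters $q$ and $H$ can be chosen independently. This is why our exponents do not depend on the gap.

### 3.2 How Do Points Become Strings?

**Second Ingredient: Splitting by Shifting.** We encode points as elements of a cyclic group, so that every move in $\{-1,1\}^D$ becomes a generator. Suppose that strings $L(z)$ represent the word metric of half of the generators, and strings $R(z)$ that of the other half. Consider
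$$W(z)=L(0)\,R(z)\ L(1)\,R(z-1)\ L(2)\,R(z-2)\cdots$$
If we align $W(z)$ with $W(z')$ at an offset of $s$ pairs, the $L$-blocks differ by $s$ and the $R$-blocks differ by $z'-z-s$. The offset itself costs little when the strings are long. An optimal alignment therefore finds the best way to split $z'-z$ between the two halves. Recursion gives the following lemma.

**Lemma 5 (Encoding).** *For $H\ge4$ and $D\ge1$ there are positive integers $\ell=2^{O(D^2\log H)}$ and $\lambda\le\ell/(10H)$, and length-$\ell$ strings $W(u)$ for $u\in\{0,\dots,H\}^D$ over at most $\ell$ letters, such that:*

- *$\Delta(W(u),W(v))\ge\lambda\|u-v\|_\infty$ for all $u,v$;*
- *$\Delta(W(u),W(v))\le2\lambda$ if $v-u\in\{-1,1\}^D$.*

For a sequence $\mathbf u=(u_0,\dots,u_{t-1})$ of points and a new letter $\#$, put
$$\Phi(\mathbf u)=W(u_0)\,\#^\ell\cdots W(u_{t-1})\,\#^\ell .$$

**Lemma 6 (Gap).** *With the objects of Lemmas 4 and 5:*

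1. *If $0\le s\le\lambda t/(2\ell)$ and $v_{i+s}-u_i\in\{-1,1\}^D$ for all $i\in[t-s]$, then $\mathrm{ED}(\Phi(\mathbf u),\Phi(\mathbf v))\le6\lambda t$.*
2. *If $\mathbf u\sim\mu_0^t$ and $\mathbf v\sim\mu_1^t$ are independent, then $\mathrm{ED}(\Phi(\mathbf u),\Phi(\mathbf v))\ge(H-1)\lambda t/2$ with probability at least $1-4^{-t}$.*

### 3.3 Why Can an Index Not Find the Shift?

Run the algorithm on independent strings. Afterwards, choose a random shift and resample the blocks of $Y$ that lie opposite the blocks read in $X$, making them noisy copies. The algorithm now sees a close instance.

Independent resampling would rarely change a probed cell, because the returned patterns are small and the shift is random. By Lemma 4, correlated resampling is not much worse, simultaneously for all $n^a$ cells. The output therefore stays the same.

## 4 The Lower Bounds in Detail

**Outline.** We first prove a lemma on alignments of concatenated blocks (Section 4.1) and use it to build the encoding (Section 4.2). We then construct the noise (Section 4.3) and combine the two (Section 4.4). The main theorems follow in Section 4.5.

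### 4.1 Alternating Blocks

An alignment may spread one block over several others. The next lemma shows that this is expensive when two alphabets alternate.

**Lemma 7 (Alternating Blocks).** *Let $X=A_0B_0\cdots A_{t-1}B_{t-1}$ and $X'=A'_0B'_0\cdots A'_{t-1}B'_{t-1}$, where all blocks have length $\ell$. Suppose that no letter occurs both in an $A$- or $A'$-block and in a $B$- or $B'$-block. Then some monotone matching $M$ satisfies*
$$\Delta(X,X')\ \ge\ \frac{\ell}{10}\,(t-|M|)+\sum_{(i,j)\in M}\bigl(\Delta(A_i,A'_j)+\Delta(B_i,B'_j)\bigr).$$

*Proof.* Fix a longest common subsequence. Join two blocks by an edge if it matches a character of one to a character of the other. Adjacent blocks have the same type, $A$ or $B$. Let $I$ be the number of isolated blocks in both strings.

Between two consecutive neighbors of a block $C$ lies a block of the other type. By monotonicity its characters could only be matched into $C$, so it is isolated. An isolated block arises in this way for at most one $C$, namely the block containing the partner of the last matched character before it. Hence
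$$\sum_{C:\ \deg C\ge2}(\deg C-1)\le I.$$

Call a block *clean* if its connected component is a single edge. Every other block is isolated, has degree at least two, or is adjacent to a block of degree at least two. Since $d+1\le3(d-1)$ for $d\ge2$, at most $4I$ blocks are not clean.

Let $M$ consist of the pairs $(i,j)$ for which $A_i$ and $B_i$ are clean and adjacent to $A'_j$ and $B'_j$, respectively. This is a monotone matching.

Suppose that $A_i$ and $B_i$ are clean but $i$ does not appear in $M$ as a first coordinate. Their neighbors are then $A'_j$ and $B'_{j'}$ with $j'>j$. The block $B'_j$ could only be matched into $A_i$ or $B_i$, so it is isolated. Different indices $i$ give different $j$. Altogether $t-|M|\le4I+I=5I$.

The two strings have $2\Delta(X,X')$ unmatched characters in total. The isolated blocks contain $I\ell$ of them. The four blocks of a pair $(i,j)\in M$ contain at least $2\Delta(A_i,A'_j)+2\Delta(B_i,B'_j)$ more. Dividing by two proves the lemma. ∎

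### 4.2 The Encoding

*Proof of Lemma 5.* Let $Q=(2H+1)^D$. For an integer vector $x$, put
$$\bar x=\sum_{i\in[D]}x_i(2H+1)^i\in\mathbb Z_Q.$$
If $\|x\|_\infty\le2H$ and $\bar x=0$, then $x=0$. Indeed, reducing modulo $2H+1$ gives $x_0=0$, and we continue digit by digit.

Consider a complete binary tree of height $D$ whose leaves are the vectors $e\in\{-1,1\}^D$. For a node $\rho$ and $z\in\mathbb Z_Q$, consider the integer combinations $z=\sum_e c_e\bar e$ over the leaves $e$ below $\rho$. Let $|z|_\rho$ be the least value of $\sum_e|c_e|$, capped at $H$. If there is no such combination, let $|z|_\rho=H$. If $\rho$ has children $L$ and $R$, then
$$|y+z|_\rho\le|y|_L+|z|_R.\tag{1}$$

For points $u,v\in\{0,\dots,H\}^D$ we have
$$|\bar u-\bar v|_{\mathrm{root}}\ge\|u-v\|_\infty.\tag{2}$$
This is clear if the left side is $H$. Otherwise take an optimal combination. The vector $x=u-v-\sum_e c_ee$ has $\|x\|_\infty\le2H$ and $\bar x=0$. Thus $x=0$, which gives (2).

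*Construction.* Let $r=20H\,2^DQ$. For a node $\rho$ of height $h$ we define strings $W_\rho(z)$ of length $\ell_h=10H(2r)^h$.

- At a leaf $e$, the $i$-th letter of $W_e(z)$ is the pair $(e,\ z+i\bar e)$, for $i\in[10H]$.
- At a node with children $L$ and $R$, the string $W_\rho(z)$ is the concatenation of $W_L(i)\,W_R(z-i)$ for $i=0,\dots,r-1$. Arguments are taken modulo $Q$.

Siblings use disjoint alphabets, and there are $2^DQ$ letters in total.

*Lower Bound.* We show by induction on $h$ that
$$\Delta(W_\rho(z),W_\rho(z'))\ge r^h\,|z-z'|_\rho.\tag{3}$$
Let $\rho=e$ be a leaf. If the strings share no letter, then $\Delta=10H$. Otherwise a longest common subsequence matches some position $i$ to some position $j$. Its length is then at most $10H-|i-j|$, and $z-z'=(j-i)\bar e$. Hence $\Delta\ge|i-j|\ge|z-z'|_e$.

At an inner node, apply Lemma 7. Each unmatched index contributes $\ell_{h-1}/10\ge r^{h-1}H$. By induction and (1), each matched pair $(i,j)$ contributes at least
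$$r^{h-1}\bigl(|i-j|_L+|z-z'-(i-j)|_R\bigr)\ge r^{h-1}|z-z'|_\rho.$$
There are $r$ contributions, which proves (3).

*Upper Bound.* Let $b_h$ be the maximum of $\Delta(W_\rho(z),W_\rho(z+\bar e))$ over nodes $\rho$ of height $h$, leaves $e$ below $\rho$, and all $z$. At a leaf the two strings are shifts of each other by one position, so $b_0\le1$.

At an inner node, set $s=0$ if $e$ lies below $R$. If $e$ lies below $L$, let $s\in[Q]$ represent $\bar e$. Align the $i$-th pair of blocks of the first string with the $(i+s)$-th pair of the second. In each aligned pair, one block agrees exactly. The other has arguments that differ by $\bar e$ and belongs to the child above $e$. Fewer than $Q$ pairs of the first string remain unaligned. Thus
$$b_h\le r\,b_{h-1}+2Q\,\ell_{h-1}.$$
Dividing by $r^h$ and summing over $h$ gives
$$\frac{b_D}{r^D}\le1+\sum_{h=1}^D\frac{20HQ\,2^{h-1}}{r}\le2.$$

Finally, set $W(u)=W_{\mathrm{root}}(\bar u)$, $\lambda=r^D$ and $\ell=\ell_D=10H\,2^D\lambda$. The lower bound of the lemma follows from (2) and (3). ∎

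### 4.3 The Noise

We use a weak form of the convexity inequality of Ricard and Xu [23]. Appendix A gives a short proof.

**Lemma 8 (Convexity).** *Let $q\ge2$ be even and $p=q/(q-1)$. Every real function $f$ on a finite probability space satisfies*
$$\|f\|_p^2\ge(\mathbb Ef)^2+\frac1{4q}\|f-\mathbb Ef\|_p^2.$$

*Proof of Lemma 4.* We first define a single coordinate. Let $\varepsilon=(4q)^{-q}/9$ and
$$w_j=\varepsilon^{q^{j-1}}\quad(1\le j<H),\qquad w_0=1-\sum_{j\ge1}w_j\ \ge\ 1-2\varepsilon.$$
Choose $j\in[H]$ with probability $w_j$. Let $x$ be the even element of $\{j,j+1\}$ and $y$ the odd one. Level $i$ is taken, by the variable of matching parity, with probability $\pi(i)=w_{i-1}+w_i$, where $w_{-1}=w_H=0$.

Let $\nu$ consist of $D=\lceil12/w_{H-1}\rceil$ independent coordinates. Then $D\ge H$. Since $\log(1/\varepsilon)\le q^2-4$, we also have $\log D\le4+q^{H-2}(q^2-4)\le q^H$.

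Item 1 is immediate. For independent points, each coordinate equals $(H,1)$ with probability $\pi(H)\pi(1)\ge w_{H-1}/2$. No coordinate does so with probability at most $e^{-6}<2^{-8}$. This proves item 2.

*One Coordinate.* Let $\psi(x,y)$ be the joint probability of $(x,y)$ divided by $\pi(x)\pi(y)$. We bound $\mathbb E|\psi-1|^q$ under the product of the marginals.

At $(0,1)$ we have $\psi=1/\pi(1)$, which contributes at most $(3\varepsilon)^q\le\varepsilon$. Elsewhere we use $|\psi-1|^q\le1+\psi^q$. The term $1$ contributes at most $1-\pi(0)\pi(1)\le4\varepsilon$. On the pair $\{j,j+1\}$,
$$\psi=\frac{w_j}{\pi(j)\pi(j+1)}\le\frac1{w_{j-1}},$$
and $\psi$ vanishes on all pairs of non-consecutive levels. So the term $\psi^q$ contributes at most
$$\sum_{j\ge1}\frac{w_j}{w_{j-1}^{\,q-1}}=\frac{\varepsilon}{w_0^{\,q-1}}+\sum_{j\ge2}w_{j-1}\le4\varepsilon.$$
Altogether $\|\psi-1\|_q\le(9\varepsilon)^{1/q}=1/(4q)$.

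Let $p=q/(q-1)$. For functions $f$ of $x$ and $g$ of $y$, write $f_0=f-\mathbb Ef$ and $g_0=g-\mathbb Eg$. The function $\psi-1$ has mean zero in each variable separately. By Hölder's inequality, and then by Cauchy–Schwarz and Lemma 8,
$$\mathbb E[f(x)g(y)]\ \le\ \mathbb Ef\cdot\mathbb Eg+\frac1{4q}\|f_0\|_p\|g_0\|_p\ \le\ \|f\|_p\|g\|_p.\tag{4}$$

*Many Coordinates.* The bound $\mathbb E[fg]\le\|f\|_p\|g\|_p$ extends to any number of independent coordinates by induction. Condition on the first pair $(x_1,y_1)$. The conditional expectation of $fg$ is at most $\|f(x_1,\cdot)\|_p\,\|g(y_1,\cdot)\|_p$. Now apply (4) to these two functions of the first coordinate.

Taking $g=\mathbf 1_B$ gives $\mathbb E[fh]\le\|f\|_p\,\mu_1^j(B)^{1/p}$ for all $f$. By duality, $\|h\|_q\le\mu_1^j(B)^{1/p}$. The other direction is symmetric. ∎

### 4.4 The Hard Instances

*Proof of Lemma 6.* For item 1, align $W(u_i)\#^\ell$ with $W(v_{i+s})\#^\ell$ for all $i\in[t-s]$. By Lemma 5, $\Delta\le2\lambda t+2\ell s\le3\lambda t$. So the edit distance is at most $6\lambda t$.

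For item 2, call $(i,j)$ *close* if $\|u_i-v_j\|_\infty<H-1$. The pairs of a fixed monotone matching are close independently, each with probability at most $2^{-8}$. The probability that some monotone matching consists of at least $t/2$ close pairs is therefore at most $4^t\cdot2^{-4t}=4^{-t}$.

Assume that there is no such matching, and apply Lemma 7. Each unmatched index contributes $\ell/10\ge\lambda H$. Each matched pair that is not close contributes at least $\lambda(H-1)$ by Lemma 5. At least $t/2$ indices are of one of these two kinds. ∎

**Choice of Parameters.** Given $a$ and $\delta$, fix an even $q\ge8(a+1)/\delta$. Lemmas 4 and 5 give $\log\ell=O(D^3)$ and $\log D\le q^H$, so
$$\log\log\log\ell\le H\log q+O(1).$$
Hence, for every sufficiently large length bound $\Lambda$, there is an even $H$ with
$$\ell\le\Lambda\qquad\text{and}\qquad H=\Omega_{a,\delta}(\log\log\log\Lambda).\tag{5}$$

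### 4.5 Proof of the Main Theorems

*Proof of Theorem 2.* Apply (5) with $\Lambda=n^{\delta/4}$, and set
$$t=\Bigl\lfloor\frac{k}{6\lambda}\Bigr\rfloor\ge\frac{k}{12\lambda},\qquad \sigma=\Bigl\lceil\frac{\lambda t}{2\ell}\Bigr\rceil\ge\frac{k}{24\,n^{\delta/4}}.$$
Then $t\to\infty$, $\sigma\le t$ and $2\ell t\le n$. The inputs are $X=\Phi(\mathbf u)$ and $Y=\Phi(\mathbf v)$, padded to length $n$. We use two distributions.

- *Far:* $\mathbf u\sim\mu_0^t$ and $\mathbf v\sim\mu_1^t$ are independent.
- *Close:* choose $s\in[\sigma]$ uniformly. Draw the pairs $(u_i,v_{i+s})$ for $i\in[t-s]$ independently from $\nu$. Draw all other points independently from their marginals.

By Lemma 6, close inputs have distance at most $k$. Far inputs have distance at least $(H-1)k/24\ge ck\log\log\log n$ with probability $1-o(1)$, for a suitable $c$. We can therefore fix the algorithm's coins so that its acceptance probabilities on the two distributions differ by at least $1/3-o(1)$.

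Both strings have the same marginals under the two distributions, so $T_X,T_Y\ge1$. Suppose for contradiction that $T_XT_Y^2<k/n^\delta$.

*The Coupling.* Let $I$ be the set of indices $i$ such that the algorithm reads a position of $W(u_i)$. This set is fixed, and $|I|\le T_X$. Draw $(\mathbf u,\mathbf v)$ from the far distribution, and independently draw a uniform $s\in[\sigma]$. Let $J=(I+s)\cap[t]$.

Obtain $\mathbf v'$ from $\mathbf v$ by replacing each $v_j$ with $j\in J$ by an independent sample from $\nu$ conditioned on first component $u_{j-s}$. Then $(\mathbf u_I,\mathbf v')$ has the same law as under the close distribution. The algorithm sees nothing else of $\mathbf u$. It therefore suffices to show that the runs on $(\mathbf u,\mathbf v)$ and $(\mathbf u,\mathbf v')$ usually coincide.

Say that a pattern *touches* $J$ if it contains a position of a block $W(v_j)$ with $j\in J$. Fix $s$ and the points $\mathbf v_{-J}$ outside $J$. For a cell $\kappa$, define:

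- its *default content*, the first pattern in its list that does not touch $J$ and is matched by $Y$, or $\bot$ if there is none;
- the set $B_\kappa$ of assignments to the points in $J$ for which the content of $\kappa$ touches $J$.

Both depend only on $s$ and $\mathbf v_{-J}$. For an assignment outside $B_\kappa$, the content of $\kappa$ is its default content.

The *default run* answers each probe with the default content, and is cut off after $T_Y$ probes. Let $U$ be the union of the sets $B_\kappa$ over the cells that it probes. The set $U$ is determined by $(\mathbf u,s,\mathbf v_{-J})$. For an assignment outside $U$, the actual run equals the default run. For an assignment in $U$, the actual run follows the default run until it receives a pattern that touches $J$. It remains to bound the probabilities of $\mathbf v_J\in U$ and $\mathbf v'_J\in U$.

*Independent Points.* The run on $(\mathbf u,\mathbf v)$ is independent of $s$, and the patterns it receives meet at most $T_Y$ blocks. For each such block $j$ and each $i\in I$, at most one shift satisfies $i+s=j$. Writing $\mu$ for the product distribution $\mu_1^{|J|}$, we get
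$$\mathbb E\,\mu(U)=\Pr(\mathbf v_J\in U)\le\eta,\qquad\text{where }\eta=\frac{T_XT_Y}{\sigma}.\tag{6}$$
By our assumption, $\eta=o(1)$.

*Correlated Points.* Let $R=(100\,n^a)^{1/q}$, and condition on $s$ and $\mathbf v_{-J}$. This fixes all the sets $B_\kappa$ and leaves the distribution of $\mathbf u$ unchanged. By item 3 of Lemma 4 and Markov's inequality, the bound
$$\Pr(\mathbf v'_J\in B_\kappa\mid\mathbf u)\le R\,\mu(B_\kappa)^{1-1/q}\tag{7}$$
fails for a given cell with probability at most $R^{-q}$. With probability at least $0.99$, it holds for all $n^a$ cells at once.

In that case we sum (7) over the at most $T_Y$ cells of the default run, each of which has $B_\kappa\subseteq U$. Jensen's inequality and (6) give
$$\Pr(\mathbf v'_J\in U)\le0.01+R\,T_Y\,\mathbb E\bigl[\mu(U)^{1-1/q}\bigr]\le0.01+R\,T_Y\,\eta^{1-1/q}.$$
Since $\eta\ge1/n$, the last term is at most
$$(100\,n^{a+1})^{1/q}\cdot\frac{T_XT_Y^2}{\sigma}\ \le\ 2n^{\delta/8}\cdot24\,n^{\delta/4}\cdot n^{-\delta}=o(1).$$

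The two runs thus differ with probability at most $0.01+o(1)$. This contradicts the difference of $1/3-o(1)$ in acceptance probabilities. ∎

*Proof of Theorem 3.* Apply (5) with $\Lambda=\sqrt m/2$, and let $t=\lfloor m/(2\ell)\rfloor\ge\log N-1$. The radius is $k=6\lambda t$. Alice holds $\Phi(\mathbf u)$ and Bob holds $\Phi(\mathbf v^1),\dots,\Phi(\mathbf v^N)$, all padded to length $m$. Bob's sequences are independent samples from $\mu_1^t$. We use two distributions for Alice's sequence.

- *Far:* $\mathbf u\sim\mu_0^t$ is independent of Bob's input.
- *Close:* for a uniform index $j$, draw $\mathbf u$ from $\nu^t$ conditioned on second component $\mathbf v^j$.

By Lemma 6, a close input has a neighbor within distance $k$. In a far input, all distances are at least $(H-1)k/12\ge ck\log\log\log m$, except with probability $N4^{-t}=o(1)$.

Suppose that Alice sends at most $a\log N$ bits and Bob at most $N^{1-\delta}$, and fix the coins. Every transcript corresponds to a rectangle $A\times E$ of inputs. Write $\Pr(A)$ and $\Pr(E)$ for the probabilities of its sides, which are the same under both distributions. Call the rectangle *large* if
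$$\Pr(A)\ge N^{-a}/100\qquad\text{and}\qquad\Pr(E)\ge2^{-N^{1-\delta}}/100.$$
For each input of Bob there are at most $N^a$ possible transcripts, and for each input of Alice at most $2^{N^{1-\delta}}$. So a far input lies in a large rectangle with probability at least $0.98$.

Fix a large rectangle, and define $h(\mathbf v)=\Pr_{\nu^t}(\mathbf u\in A\mid\mathbf v)/\Pr(A)$. Then $\mathbb Eh=1$, and item 3 of Lemma 4 gives $\mathbb Eh^q\le1/\Pr(A)\le100N^a$. For $Z=N^{\delta/2}$ and large $N$,
$$\mathbb E\min(h,Z)\ge1-\frac{\mathbb Eh^q}{Z^{q-1}}\ge0.99.$$
A Chernoff bound for the independent variables $\min(h(\mathbf v^j),Z)$ yields
$$\Pr\Bigl(\frac1N\sum_jh(\mathbf v^j)<0.9\Bigr)\le\exp\bigl(-N^{1-\delta/2}/250\bigr)\le0.01\Pr(E).$$
Consequently,
$$\Pr_{\mathrm{close}}(A\times E)=\Pr(A)\cdot\mathbb E\Bigl[\mathbf 1_E\cdot\frac1N\sum_jh(\mathbf v^j)\Bigr]\ge0.89\,\Pr_{\mathrm{far}}(A\times E).$$

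Sum this over the large rejecting rectangles and average over the coins. The protocol rejects close inputs with probability at least $0.89\,(2/3-0.02-o(1))>1/2$. This contradicts its correctness. ∎

## A Proof of Lemma 8

We first show that every constant $b$ and every mean-zero function $z$ satisfy
$$\|b+z\|_q^2\le b^2+(q-1)\|z\|_q^2.\tag{8}$$
This is clear for $b=0$. Otherwise $F(\tau)=\mathbb E(b+\tau z)^q$ is positive for all $\tau$, and $\varphi=F^{2/q}$ is smooth. We have $\varphi(0)=b^2$ and $\varphi'(0)=0$. Concavity of $x\mapsto x^{2/q}$ and Hölder's inequality give
$$\varphi''(\tau)\le2(q-1)\,F(\tau)^{2/q-1}\,\mathbb E\bigl[(b+\tau z)^{q-2}z^2\bigr]\le2(q-1)\|z\|_q^2.$$
Integrating twice proves (8).

Now let $b=\mathbb Ef$, $f_0=f-b$ and $V=b^2+\|f_0\|_p^2/(4q)$. By duality there is $g$ with $\|g\|_q=1$ and $\mathbb E[f_0g]=\|f_0\|_p$. Put
$$z=\frac{\|f_0\|_p}{4q}\,(g-\mathbb Eg).$$
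Then $\mathbb E[f\cdot(b+z)]=V$. Moreover $\|z\|_q\le\|f_0\|_p/(2q)$, so (8) gives $\|b+z\|_q^2\le V$. By Hölder's inequality $V\le\|f\|_p\sqrt V$, and hence $\|f\|_p^2\ge V$. ∎
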